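\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ki}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\hi}{\overline{\sigma}}

\title{Input-to-state stability of hybrid networks with asynchronous jumps:\\
exact small gain criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

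\begin{abstract}
We study networks of finitely or infinitely many ISS hybrid systems with
arbitrary jump sets and an arbitrary monotone gain operator. We give a small
gain condition that is necessary and sufficient for all such networks to be ISS
when jumps are counted in rounds. Under this condition a finite network with
closed data is ISS in the usual hybrid sense if and only if no subsystem can
stay frozen at a value that is large compared with the input. In that case we
build an ISS-Lyapunov function from those of the subsystems. The same condition
characterizes the existence of a decay path. For infinite networks it does not
follow from the previously known necessary conditions.
\end{abstract}

\section{Introduction}

In a network of sampled, reset or event-triggered devices, each component
decides for itself when to jump. Such networks can be modeled by hybrid systems
\cite{GST12}, and their robustness can be expressed by input-to-state stability
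(ISS) \cite{Son89,CaT09}. Small gain theorems derive ISS of a network from ISS
of its parts. For differential equations they go back to \cite{JTP94} for two
systems and to \cite{DRW07,DRW10,KaJ11} for finitely many.

Pairs of hybrid systems were treated in \cite{LiN06,LNT14,San14}; in
\cite{LNT14} weak Lyapunov functions are also admitted, by an invariance
argument. Dashkovskiy and Kosmykov \cite{DaK13} proved a small gain theorem for
$n$ hybrid systems whose gains are combined by a maximum. They assume that all
subsystems have the same jump set and, in the trajectory form of the theorem,
that the sets of velocities are convex. They leave open whether convexity is
needed. The common jump set excludes an obstruction that they point out: one
subsystem may jump forever while another stays frozen. A common jump set is also
assumed in \cite{MYL18}, where the subsystems need not be ISS. Sufficient
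conditions for finite networks with different jump times are given in
\cite{LJH12,DaF16}; see also \cite{Pro19}.

For infinite networks in continuous time, a trajectory-based theorem was proved
in \cite{MKG21} under a monotone limit property of the gain operator.
Lyapunov-based theorems \cite{KMZ23,KaZ21} require a path of strict decay. Kawan
\cite{Kaw25} characterized the existence of such a path for finite networks, for
max-type operators and for homogeneous subadditive operators. For general
operators he found necessary conditions and left open whether they are
sufficient.

This paper removes both assumptions of \cite{DaK13}, allows any monotone gain
operator and any countable number of subsystems, and replaces sufficient
conditions by equivalences.
\begin{itemize}
\item One small gain condition, (SG) below, is necessary and sufficient for an
ISS estimate in which only complete rounds of jumps are counted
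(Theorem~\ref{thm:rounds}). No convexity or regularity is needed, and this way
of counting is optimal.
\item Under (SG) we determine exactly when the network is ISS in the usual
hybrid time (Theorem~\ref{thm:hybrid}). For finite networks with closed data the
obstruction noticed in \cite{DaK13} turns out to be the only one.
\item When this obstruction is absent, we construct an ISS-Lyapunov function
that decreases strictly at asynchronous jumps too (Theorem~\ref{thm:lyap}).
\item For every continuous monotone operator, (SG) is equivalent to the existence
of a decay path (Proposition~\ref{prop:path}). The question from \cite{Kaw25} has
a negative answer (Proposition~\ref{prop:grid}).
\end{itemize}

Section~\ref{sec:prel} fixes the model and the stability notions. The results are
in Section~\ref{sec:main}, and Section~\ref{sec:concl} says what remains open. The
proofs about trajectories and about decay paths are in the two appendices.

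\section{Preliminaries}\label{sec:prel}

Let $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty)$. The classes $\K$, $\Ki$ and $\KL$
have their usual meaning, and $\partial$ denotes Clarke's generalized gradient
\cite{Cla83}. The index set $I$ is finite or countably infinite. We write
$\ell^\infty_+$ for the cone of bounded nonnegative vectors indexed by $I$, with
the supremum norm $\|\cdot\|$ and the componentwise order. The vector $\one$ has
all entries equal to $1$, and $\vee$ is the componentwise maximum. A \emph{gain
operator} is any order-preserving map $\Gamma:\ell^\infty_+\to\ell^\infty_+$.
Examples are the max-type operators $\Gamma_i(s)=\sup_j\gamma_{ij}(s_j)$ and the
sum-type operators $\Gamma_i(s)=\sum_j\gamma_{ij}(s_j)$.

\subsection{Networks of hybrid systems}

Subsystem $i\in I$ has its state $x_i$ in an open set $\chi_i\subset\R^{N_i}$.
The size of $x_i$ is measured by a continuous function $\omega_i:\chi_i\to\R_+$,
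for instance $|x_i|$ or the distance to a compact set. Put
\[
w(x)=(\omega_i(x_i))_{i\in I},\qquad
\chi=\{x: w(x)\in\ell^\infty_+\},\qquad \omega(x)=\|w(x)\|.
\]
With an external input $u\in U\subset\R^d$, the dynamics of subsystem $i$ is
\begin{equation}\label{eq:sub}
\dot x_i=f_i(x,u),\quad (x,u)\in C_i,\qquad\qquad
x_i^+=g_i(x,u),\quad (x,u)\in D_i,
\end{equation}
where $C_i,D_i\subset\chi\times U$. The network flows on $C=\bigcap_iC_i$ with
velocity $f=(f_i)_{i\in I}$.

A \emph{jump rule} assigns to each nonempty $J\subset I$ a set
$D_J\subset\bigcap_{i\in J}D_i$, possibly empty. On $D_J$ the network may jump by
the map $g_J$ that applies $g_i$ for $i\in J$ and leaves the other components
unchanged. The choice $D_J=\bigcap_{i\in J}D_i$ lets any group of enabled
subsystems jump. In \cite{DaK13} all enabled subsystems jump together, that is,
$D_J=\bigcap_{i\in J}D_i\setminus\bigcup_{i\notin J}D_i$. If the $D_i$ coincide,
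only $J=I$ occurs under this rule.

We use compact hybrid time domains $\bigcup_{l=0}^k[t_l,t_{l+1}]\times\{l\}$ with
$0=t_0\le\dots\le t_{k+1}=t$, and call $(t,k)$ the \emph{end point}. A
\emph{solution} consists of functions $x,u$ on such a domain and labels
$J_1,\dots,J_k$ such that
\begin{enumerate}
\item[(i)] $\omega(x)$ is bounded (this is automatic for finite $I$), and $u$ is
measurable and essentially bounded;
\item[(ii)] on every interval each $x_i$ is absolutely continuous, and almost
everywhere $(x,u)\in C_i$ and $\dot x_i=f_i(x,u)$;
\item[(iii)] for $l=1,\dots,k$, the value of $(x,u)$ at $(t_l,l-1)$ lies in
$D_{J_l}$ and is mapped by $g_{J_l}$ to $x(t_l,l)$.
\end{enumerate}
A \emph{piece} of a solution is its restriction to the times between two points
of its domain. After a shift it is again a solution, so it suffices to state
estimates at the end point. As in \cite{CaT09}, ISS will not assert that
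solutions are complete.

For a solution we write $x^0=x(0,0)$. We let $\|u\|$ be the larger of the
essential supremum of $|u|$ during flows and its maximum over the points
$(t_l,l-1)$, and $\bar w$ the componentwise supremum of $w(x)$ over the domain.
Subsystem $i$ makes $k_i=\#\{l:i\in J_l\}$ jumps, and $t+k_i$ is its \emph{local
time}. A \emph{round} is a block of consecutive labels whose union is $I$. We
denote by $\nu$ the largest number of disjoint rounds in $J_1,\dots,J_k$. If all
jumps are simultaneous, then $\nu=k$.

The network is \emph{regular} if $I$ is finite, $U$ is closed, the sublevel sets
of the $\omega_i$ are compact, $C_i$ and $D_i$ are relatively closed in
$\chi\times U$, and $f_i$ and $g_i$ are continuous. A jump rule is \emph{closed}
if all $D_J$ are relatively closed. In a regular network the relative closures of
the $D_J$ form a closed rule, the \emph{closure} of the given one.

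\subsection{Stability notions and Lyapunov functions}

\begin{definition}
The \emph{network is ISS} if there are $\beta\in\KL$ and $\gamma\in\Ki$ such that
every solution satisfies
\begin{equation}\label{eq:iss}
\omega(x(t,k))\le\max\{\beta(\omega(x^0),t+k),\ \gamma(\|u\|)\}.
\end{equation}
The \emph{subsystems are ISS with gain operator $\Gamma$} if there are
$\beta_0\in\KL$ and $\gamma_0\in\Ki$ such that every solution satisfies
\begin{equation}\label{eq:subiss}
\omega_i(x_i(t,k))\le\max\{\beta_0(\omega_i(x_i^0),t+k_i),\ \Gamma_i(\bar w),\
\gamma_0(\|u\|)\}\qquad\text{for all }i\in I.
\end{equation}
\end{definition}

\begin{remark}\label{rem:proj}
For every jump rule, \eqref{eq:subiss} follows from ordinary ISS of the isolated
systems \eqref{eq:sub}, with the $x_j$, $j\ne i$, regarded as measurable inputs
and with $\beta_0,\gamma_0$ independent of $i$. To see this, delete from a network
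solution the jumps with $i\notin J_l$ and glue the adjacent intervals. At each
remaining jump give the inputs the values they had just before that jump. Since
$x_i$ does not move at a deleted jump, the result is a solution of system $i$ with
end point $(t,k_i)$. The estimates with $\mathcal{KLL}$ functions in
\cite{CaT09,DaK13} are equivalent to ours, because
$\beta(r,t,k)\le\max\{\beta(r,\frac{t+k}2,0),\beta(r,0,\frac{t+k}2)\}$.
\end{remark}

All Lyapunov functions below are nonnegative, continuous, and locally Lipschitz
outside their zero sets.

\begin{definition}\label{def:lyap}
Functions $V_i$ on $\chi_i$ are \emph{ISS-Lyapunov functions with gain operator
$\Gamma$} if there are $\psi_1,\psi_2,\gamma_0\in\Ki$ and continuous positive
definite functions $\alpha,\lambda$, with $\lambda(s)<s$ for $s>0$, such that for
all $i$, with $v(x)=(V_j(x_j))_{j\in I}$:
\begin{enumerate}
\item[(L1)] $\psi_1(\omega_i(x_i))\le V_i(x_i)\le\psi_2(\omega_i(x_i))$;
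\item[(L2)] if $(x,u)\in C_i$, $V_i(x_i)>0$ and
$V_i(x_i)\ge\max\{\Gamma_i(v(x)),\gamma_0(|u|)\}$, then
$\langle\zeta,f_i(x,u)\rangle\le-\alpha(V_i(x_i))$ for all
$\zeta\in\partial V_i(x_i)$;
\item[(L3)] if $(x,u)\in D_i$, then
$V_i(g_i(x,u))\le\max\{\lambda(V_i(x_i)),\Gamma_i(v(x)),\gamma_0(|u|)\}$.
\end{enumerate}
For finite $I$, an \emph{ISS-Lyapunov function of the network} is a function $W$ on
$\chi$ that satisfies these conditions for the network regarded as one system. That
is, $\Gamma$ is omitted, (L1) holds with $\omega$, (L2) with $(f,C)$, and (L3)
with $(g_J,D_J)$ for every $J$.
\end{definition}

\begin{lemma}\label{lem:lyapiss}
If the $V_i$ are ISS-Lyapunov functions with gain operator $\Gamma$, then for every
jump rule \eqref{eq:subiss} holds with $V_i$ in place of $\omega_i$. A network that
has an ISS-Lyapunov function is ISS.
\end{lemma}

\begin{proof}
Along a solution let $y=V_i(x_i)$, let $\bar v$ be the supremum of $v(x)$, and let
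$c=\max\{\Gamma_i(\bar v),\gamma_0(\|u\|)\}$. Where $y>c$ we have
$\dot y\le-\alpha(y)$ almost everywhere. A jump of subsystem $i$ gives
$y^+\le\max\{\lambda(y),c\}$, and other jumps do not change $y$. Hence
\begin{equation}\label{eq:mono}
\max\{y,c\}\ \text{ is nonincreasing along the solution.}
\end{equation}
Suppose $y(0,0)\le r$ and $y(t,k)>\max\{c,\eps\}$. Then $y$ stays above $c$ and in
$[\eps,r]$, so it drops by at least
$\min_{s\in[\eps,r]}\min\{\alpha(s),s-\lambda(s)\}>0$ per unit of local time. Thus
$t+k_i$ is bounded in terms of $r$ and $\eps$ only, and Lemma~\ref{lem:KL} provides
$\beta_0$. The second claim follows in the same way with $y=W(x)$.
\end{proof}

\section{Main results}\label{sec:main}

For a gain operator $\Gamma$ and $b\ge0$ put $T_b(s)=\Gamma(s)\vee b\one$. Our small
gain condition is the following.
\begin{equation}\tag{SG}
\begin{gathered}
\text{There is $\phi\in\Ki$ such that for all $r,b>0$}\\
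\text{there is $m\in\N$ with }\ \|T_b^m(r\one)\|\le\phi(b).
\end{gathered}
\end{equation}
It is a max-form counterpart of the monotone limit property of \cite{MKG21}. We
compare it with monotone bounded invertibility \cite{MKG21,Kaw25}, which in max-form
asks for some $\phi\in\Ki$ with
\begin{equation}\label{eq:mbi}
s\le T_b(s)\quad\Longrightarrow\quad\|s\|\le\phi(b)
\qquad(s\in\ell^\infty_+,\ b\ge0).
\end{equation}

\begin{lemma}\label{lem:mbi}
Condition {\rm(SG)} implies \eqref{eq:mbi} with the same $\phi$. If $I$ is finite and
$\Gamma$ is continuous, then \eqref{eq:mbi} implies {\rm(SG)}.
\end{lemma}

\begin{proof}
If $s\le T_b(s)$ and $r>\|s\|$, then $s\le T_b^m(r\one)$ for all $m$. This gives the
first claim for $b>0$, and the case $b=0$ follows by letting $b\downarrow0$. For the
second claim we may assume $r\ge b$. The vectors $T_r^m(0)$ increase and are bounded
by \eqref{eq:mbi}, so they converge to some $p=T_r(p)\ge r\one$. As $T_b(p)\le p$, the
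vectors $T_b^m(p)$ decrease to a fixed point of $T_b$, whose norm is at most
$\phi(b)$. So (SG) holds with $2\phi$.
\end{proof}

Let $I$ be finite and $\Gamma$ of max-type with $\gamma_{ij}\in\Ki\cup\{0\}$. Then the
classical condition, $\Gamma(s)\not\ge s$ for all $s\ne0$, implies \eqref{eq:mbi}
\cite[Theorem~2.5.4]{Rue07}, and the converse is the case $b=0$. Hence in the setting
of \cite{DaK13}, (SG) is exactly the small gain condition used there.

\subsection{Small gain theorems for trajectories}

The two theorems of this subsection are proved in Appendix~\ref{app:traj}.

\begin{theorem}\label{thm:rounds}
Let the subsystems be ISS with a gain operator $\Gamma$ that satisfies {\rm(SG)}. Then,
whatever the sets $C_i$, $D_i$ and the jump rule, there are $\beta\in\KL$ and
$\gamma\in\Ki$ such that every solution satisfies
\begin{equation}\label{eq:rounds}
\omega(x(t,k))\le\max\{\beta(\omega(x^0),t+\nu),\ \gamma(\|u\|)\}.
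\end{equation}
Conversely, if $\Gamma$ violates {\rm(SG)}, then there is a network with simultaneous
jumps whose subsystems are ISS with gain operator $\Gamma$ and which admits no
estimate \eqref{eq:rounds}.
\end{theorem}

For simultaneous jumps $\nu=k$, so \eqref{eq:rounds} is ISS. In particular, the
trajectory theorem of \cite{DaK13} holds without convexity.

\begin{remark}
The clock $t+\nu$ cannot be improved. Consider $n\ge2$ scalar systems
$\dot x_i=-x_i$, $x_i^+=\frac12\max_j|x_j|$, where flowing and jumping of any group are
always allowed. They satisfy \eqref{eq:subiss} with $\omega_i=|x_i|$,
$\beta_0(r,s)=2^{-s}r$ and $\Gamma_i(s)=\frac12\max_{j\ne i}s_j$. Start at $x^0=\one$.
The vector $e^tx$ is constant during flows. Its largest entry stays equal to $1$ until
every subsystem has jumped, and at that moment all its entries equal $\frac12$.
Repeating this, we get
\[
\omega(x(t,k))=e^{-t}2^{-\nu}
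\]
for every time domain and every sequence of labels. For example, $t+\min_ik_i$ cannot
replace $t+\nu$ in \eqref{eq:rounds}.
\end{remark}

To pass from $\nu$ to $k$ we need a condition on the subsystems that are left out of a
long burst of jumps. We state it in a uniform and in a qualitative form.
\begin{enumerate}
\item[(F)] There is $\eta\in\Ki$ such that for all $r,a>0$ there is an integer $K\ge1$
with the following property. If a solution has $K$ jumps, $t\le1/K$,
$\omega(x^0)\le r$ and $\|u\|\le r$, then
$\omega_i(x_i(t,K))\le\max\{a,\eta(\|u\|)\}$ for every $i$ with $k_i=0$.
\item[(F$_0$)] There is $\eta\in\Ki$ with the following property. Let
$x^{l+1}=g_{J_l}(x^l,u^l)$, $(x^l,u^l)\in D_{J_l}$, $l\in\N$, be an infinite sequence of
jumps with bounded inputs. If $i$ belongs to no $J_l$, then
$\omega_i(x_i^0)\le\eta(\sup_l|u^l|)$.
\end{enumerate}
Condition (F$_0$) involves only the jump data. It says that a subsystem can be frozen
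forever only at a value controlled by the input. It holds trivially if all jumps are
simultaneous or if there is no infinite sequence of jumps without flow.

\begin{theorem}\label{thm:hybrid}
Let the subsystems be ISS with a gain operator that satisfies {\rm(SG)}.
\begin{enumerate}
\item[(a)] The network is ISS if and only if {\rm(F)} holds.
\item[(b)] A regular network with a closed jump rule is ISS if and only if {\rm(F$_0$)}
holds.
\end{enumerate}
\end{theorem}

For different $D_i$ the rule of \cite{DaK13} need not be closed. Part (a) applies to it
as it stands. If the network is regular and the isolated subsystems are ISS, then by
Remark~\ref{rem:proj} and part (b), condition (F$_0$) for its closure is sufficient.

\begin{example}
Let $0<a<1$, $\kappa>0$ and $\{i,j\}=\{1,2\}$. Consider the scalar systems
$\dot x_i=-x_i+ax_j+u$, which may always flow, with jumps $x_i^+=ax_j+u$ on
$D_i=\{|x_i|\ge\kappa|x_j|\}$. Any enabled group may jump. For $a<a'<1$ the functions
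$|x_i|$ are ISS-Lyapunov functions with $\Gamma_i(s)=a's_j$, and (SG) holds. If only
subsystem $i$ jumps, its second jump requires $\kappa|x_j|\le a|x_j|+|u^0|$. So for
$a<\kappa$, (F$_0$) holds with $\eta(s)=s/(\kappa-a)$. For $a\ge\kappa$ and $u=0$,
subsystem $1$ can jump forever at $(x_1,x_2)=(a,1)$. The network is therefore ISS
exactly when $a<\kappa$.
\end{example}

\subsection{Small gain theorems for Lyapunov functions}

By a \emph{path} we mean a map $\sigma:\R_+\to\ell^\infty_+$ with two properties:
\begin{enumerate}
\item[(P1)] $\sigma_i\in\Ki$ and $\lo\le\sigma_i\le\hi$ for all $i$, with some
$\lo,\hi\in\Ki$;
\item[(P2)] for each compact interval in $(0,\infty)$ there are $c_1,c_2>0$ such that
$c_1(r'-r)\le\sigma_i(r')-\sigma_i(r)\le c_2(r'-r)$ for all $i$ and all $r\le r'$ in it.
\end{enumerate}
It is a \emph{path of strict decay} \cite{KMZ23,Kaw25} if
$(\id+\rho)\circ\Gamma(\sigma(r))\le\sigma(r)$ for some $\rho\in\Ki$ and all $r$, where
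$\id+\rho$ acts componentwise. The next two propositions are proved in
Appendix~\ref{app:path}.

\begin{proposition}\label{prop:path}
A continuous gain operator $\Gamma$ satisfies {\rm(SG)} if and only if there is a path
with
\begin{equation}\label{eq:path}
\Gamma(\sigma(r))\le\sigma(r/2)\qquad\text{for all }r\ge0.
\end{equation}
It has a path of strict decay if and only if $(\id+\rho)\circ\Gamma$ satisfies {\rm(SG)}
for some $\rho\in\Ki$.
\end{proposition}

Kawan \cite{Kaw25} shows that a path of strict decay forces two properties of some
enlarged operator $\widetilde\Gamma=(\id+\rho)\circ\Gamma$. One is \eqref{eq:mbi}, and the
other is uniform global asymptotic stability (UGAS) of $s^+=\widetilde\Gamma(s)$. From
them he derives two uniform versions of the condition $\Gamma(s)\not\ge s$, and he leaves
open whether these give back a path. They do not, even for sums of two gains.

\begin{proposition}\label{prop:grid}
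There is a sum-type operator $\Gamma$, with at most two nonzero gains in each row and all
these gains uniformly bi-Lipschitz, such that $\widetilde\Gamma=\frac98\Gamma$ has the
following properties:
\begin{enumerate}
\item[(a)] $s\le\widetilde\Gamma(s)+b\one$ with $b>0$ implies $\|s\|\le16b$;
\item[(b)] the system $s^+=\widetilde\Gamma(s)$ is UGAS.
\end{enumerate}
Nevertheless $\Gamma$ violates {\rm(SG)} and has no path of strict decay.
\end{proposition}

By Theorem~\ref{thm:rounds}, (a) and (b) together do not guarantee ISS of an infinite
network. The proof also shows that monotone bounded invertibility does not imply the
monotone limit property of \cite{MKG21}.

Given a path with \eqref{eq:path}, we form the usual function \cite{DRW10,DaK13}
\begin{equation}\label{eq:V}
V(x)=\sup_{i\in I}\sigma_i^{-1}(V_i(x_i)).
\end{equation}
It satisfies $\hi^{-1}\circ\psi_1(\omega(x))\le V(x)\le\lo^{-1}\circ\psi_2(\omega(x))$. It
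need not decrease at a jump that leaves out a subsystem attaining the supremum, and we
correct this by a small additional term.

\begin{theorem}\label{thm:lyap}
Let the $V_i$ be ISS-Lyapunov functions with a continuous gain operator that satisfies
{\rm(SG)}. Define $V$ by \eqref{eq:V} and put $\gamma_1=2\lo^{-1}\circ\gamma_0$.
\begin{enumerate}
\item[(a)] There are continuous positive definite $\alpha_1,\lambda_1$, with
$\lambda_1(r)<r$ for $r>0$, such that
\begin{align}
V(g_J(x,u))&\le\max\{V(x),\gamma_1(|u|)\}&&\text{on }D_J\text{, for every }J,
\label{eq:Vjump}\\
V(g_I(x,u))&\le\max\{\lambda_1(V(x)),\gamma_1(|u|)\}&&\text{on }D_I.\notag
\end{align}
Moreover, a solution without jumps for which $r=V(x^0)\ge\gamma_1(\|u\|)$ satisfies
$V(x(t,0))\le\max\{r/2,\ r-\alpha_1(r)t\}$.
\item[(b)] For a regular network with any jump rule the following are equivalent:
\begin{enumerate}
\item[(i)] the closure of the rule satisfies {\rm(F$_0$)};
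\item[(ii)] the network is ISS under the closure of the rule;
\item[(iii)] the network has an ISS-Lyapunov function.
\end{enumerate}
In this case the function $W$ in \eqref{eq:W} is an ISS-Lyapunov function, and
$V\le W\le\frac98V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $V(x)\le r$, then $v(x)\le\sigma(r)$. Hence for all $i$
\begin{equation}\label{eq:gains}
\Gamma_i(v(x))\le\sigma_i(r/2),\qquad \gamma_0(|u|)\le\sigma_i(\gamma_1(|u|)/2).
\end{equation}
Replacing $\lambda$ by its running maximum, we may assume that it is nondecreasing. Let
\[
\lambda_1(r)=\sup_i\max\{r/2,\ \sigma_i^{-1}\circ\lambda\circ\sigma_i(r)\}.
\]
By (P1) and (P2), the functions under the supremum are equicontinuous and uniformly below
the identity on compact subsets of $(0,\infty)$. So $\lambda_1$ is continuous and
$\lambda_1(r)<r$ for $r>0$. By (L3) and \eqref{eq:gains}, a subsystem that jumps satisfies
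\[
\sigma_i^{-1}(V_i(g_i(x,u)))\le\max\{\lambda_1(V(x)),\gamma_1(|u|)\}.
\]
The other components do not change. This proves both jump estimates.

Let $c_2(r)$ be the least common Lipschitz constant of the $\sigma_i$ on $[r/2,2r]$. Choose
a continuous positive definite $\alpha_1$ with
\[
\alpha_1(r)\le\frac{1}{c_2(r)}\min\{\alpha(s):\lo(r/2)\le s\le\hi(r)\}\qquad(r>0).
\]
This is possible because the right side is locally bounded away from zero. Consider a
solution without jumps with $r=V(x^0)\ge\gamma_1(\|u\|)$, and let $r'<\infty$ be the
supremum of $V$ along it. From \eqref{eq:mono} and \eqref{eq:gains} we get
$r'\le\max\{r,r'/2\}$, so $r'=r$. Therefore (L2) applies whenever
$V_i(x_i)>\sigma_i(r/2)$. In this range $\sigma_i^{-1}(V_i(x_i))$ decreases at a rate of at
least $\alpha_1(r)$, which gives the flow estimate.

(b) By Lemma~\ref{lem:lyapiss} and (L1), Theorem~\ref{thm:hybrid}(b) applies with $V_i$ in
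place of $\omega_i$. This gives (i)$\Leftrightarrow$(ii). The jump inequality for an
ISS-Lyapunov function extends to the closure of $D_J$ by continuity, so
Lemma~\ref{lem:lyapiss} gives (iii)$\Rightarrow$(ii).

Now assume (ii). We may replace the rule by its closure. Since $I$ is finite, $V$ is
continuous and is locally Lipschitz where it is positive. Let $(x,u)\in C$, $V(x)>0$ and
$V(x)\ge\gamma_1(|u|)$. By \eqref{eq:gains}, (L2) applies to every index attaining the
maximum in \eqref{eq:V}. The chain rule and the rule for maxima
\cite[Theorem~2.3.9, Proposition~2.3.12]{Cla83} then give
\begin{equation}\label{eq:Vflow}
\langle\zeta,f(x,u)\rangle\le-\alpha_1(V(x))\qquad\text{for all }\zeta\in\partial V(x).
\end{equation}

\emph{Step 1: functions that count jumps.} By (ii), the estimate \eqref{eq:iss} holds with
$V$ in place of $\omega$ for some $\beta,\gamma$. Put $\gamma_2=\max\{\gamma_1,16\gamma\}$.
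For $m\in\Z$ define the compact sets
\begin{align*}
X_m&=\{x:2^{m-2}\le V(x)\le2^{m+1}\},\\
R_m&=\{(y,y')\in X_m\times X_m:\ y'=g_J(y,u)\text{ for some $J$, $u$ with }
(y,u)\in D_J,\ \gamma_2(|u|)\le2^{m+1}\}.
\end{align*}
Choose an integer $n_m\ge2$ with $\beta(2^{m+1},n_m)<2^{m-2}$. The inputs in the definition
of $R_m$ satisfy $\gamma(|u|)\le2^{m-3}$. So by \eqref{eq:iss} there are no $n_m$ pairs
$(y_l,y_l')\in R_m$ with $y_{l-1}'=y_l$ for $l=2,\dots,n_m$. By compactness there is
$\Lambda_m>0$ such that any $n_m$ pairs from $R_m$ satisfy
\begin{equation}\label{eq:gap}
\Lambda_m\sum_{l=2}^{n_m}|y_{l-1}'-y_l|\ge n_m .
\end{equation}
Define
\[
Q_m(x)=\sup\Big\{n-\Lambda_m\sum_{l=1}^n|y_{l-1}'-y_l|\ :\ n\in\N,\ y_0'=x,\
(y_1,y_1'),\dots,(y_n,y_n')\in R_m\Big\}.
\]
Taking $n=0$ gives $Q_m\ge0$. Applying \eqref{eq:gap} to consecutive blocks of $n_m$ pairs
gives $Q_m\le n_m$. As a finite supremum of $\Lambda_m$-Lipschitz functions, $Q_m$ is
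$\Lambda_m$-Lipschitz. Putting the pair $(y,y')$ in front of a sequence shows that
\begin{equation}\label{eq:Q}
Q_m(y')\le Q_m(y)-1\qquad\text{for }(y,y')\in R_m.
\end{equation}

\emph{Step 2: the function $W$.} Let $(h_m)_{m\in\Z}$ be a $C^1$ partition of unity on
$(0,\infty)$ such that $h_m$ vanishes outside $(2^{m-1},2^{m+1})$. Let $M_m$ bound
$|f(x,u)|$ over all $(x,u)\in C$ with $x\in X_m$ and $\gamma_2(|u|)\le2^{m+1}$. Choose
$\eps_m>0$ so small that
\[
\eps_mn_m\le2^{m-4},\qquad \eps_mn_m\max|h_m'|\le\tfrac14,\qquad
\eps_m\Lambda_mM_m\le\tfrac14\min_{[2^{m-1},2^{m+1}]}\alpha_1 .
\]
Put $W(x)=0$ if $V(x)=0$, and otherwise
\begin{equation}\label{eq:W}
W(x)=\Phi(V(x),x),\qquad \Phi(r,x)=r+\sum_{m\in\Z}\eps_mh_m(r)Q_m(x).
\end{equation}
The first condition on $\eps_m$ gives $V\le W\le\frac98V$. At most two of the $h_m'(r)$ are
nonzero, so the second gives $\partial\Phi/\partial r\ge\frac12$. The sum is locally finite,
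so $W$ is locally Lipschitz where it is positive.

\emph{Step 3: flows.} Let $(x,u)\in C$, $r=V(x)>0$ and $r\ge\gamma_2(|u|)$. By the chain
rule, every $\zeta\in\partial W(x)$ has the form $a\zeta'+\sum_m\eps_mh_m(r)\zeta_m$ with
$a\ge\frac12$, $\zeta'\in\partial V(x)$ and $|\zeta_m|\le\Lambda_m$. By \eqref{eq:Vflow} and
the third condition on $\eps_m$,
\[
\langle\zeta,f(x,u)\rangle\le-\tfrac12\alpha_1(r)+\tfrac14\alpha_1(r)=-\tfrac14\alpha_1(r).
\]

\emph{Step 4: jumps.} Let $(x,u)\in D_J$, $x'=g_J(x,u)$ and $r=V(x)$. If
$r\le\gamma_2(|u|)$, then \eqref{eq:Vjump} gives $W(x')\le\frac98\gamma_2(|u|)$. Let now
$r>\gamma_2(|u|)$, so that $V(x')\le r$. If $V(x')\le r/2$, then
$W(x')\le\frac9{16}r\le W(x)-\frac7{16}r$. If $V(x')>r/2$, then $(x,x')\in R_m$ for every
$m$ with $h_m(r)>0$. Since $\Phi$ increases in its first argument, \eqref{eq:Q} gives
\[
W(x')\le\Phi(r,x')\le W(x)-\sum_m\eps_mh_m(r).
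\]
In both cases $W(x')\le W(x)-\delta(r)$, where
$\delta(r)=\min\{\frac7{16}r,\sum_m\eps_mh_m(r)\}$ is continuous and positive for $r>0$.

Finally, $\frac89W\le V\le W$. So $W$ satisfies Definition~\ref{def:lyap} with the gain
$\frac98\gamma_2$ and with the functions $s\mapsto\frac14\min_{[8s/9,s]}\alpha_1$ and
$s\mapsto s-\min_{[8s/9,s]}\delta$ in the roles of $\alpha$ and $\lambda$.
\end{proof}

Making a weak Lyapunov function strict by adding auxiliary terms is a well-known strategy
\cite{MaM09}. The functions $Q_m$ are modeled on the Lipschitz Lyapunov functions that are
built from penalized pseudo-orbits in \cite{FaP15}.

\section{Conclusions}\label{sec:concl}

The small gain theorem for hybrid networks needs neither convexity nor a common jump set.
Condition (SG) is the exact requirement on the gains, $t+\nu$ is the exact clock, and frozen
subsystems are the only obstruction to ISS in hybrid time. For regular networks whose
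subsystems have ISS-Lyapunov functions, the absence of this obstruction under the closure of
the jump rule is also equivalent to the existence of an ISS-Lyapunov function of the network.

Two limitations remain. For infinite networks with asynchronous jumps we obtain only the weak
Lyapunov function of Theorem~\ref{thm:lyap}(a), because the construction of $W$ uses
compactness. Also, all subsystems are assumed to be ISS, so the dwell-time results of
\cite{MYL18} are not covered.

\appendix

\section{Proofs of Theorems~\ref{thm:rounds} and~\ref{thm:hybrid}}\label{app:traj}

We begin with a standard fact.

\begin{lemma}\label{lem:KL}
Let $\kappa\in\K$ and let $P$ be a set of triples $(r,c,y)\in\R_+^3$ with $y\le\kappa(r)$.
Suppose that for all $r_0,\eps>0$ the entry $c$ is bounded over the triples with $r\le r_0$
and $y>\eps$. Then there is $\beta\in\KL$ with $y\le\beta(r,c)$ on $P$.
\end{lemma}

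\begin{proof}
For $r\ge0$ and $c\in\R$ let $B(r,c)=\sup\{y:(r',c',y)\in P,\ r'\le r,\ c'\ge c\}$, with
$\sup\emptyset=0$. This function is nondecreasing in $r$, nonincreasing in $c$, at most
$\kappa(r)$, and tends to $0$ as $c\to\infty$. Take
$\beta(r,c)=re^{-c}+\int_1^2\int_{c-1}^cB(\theta r,s)\,ds\,d\theta$.
\end{proof}

From now on assume \eqref{eq:subiss} and (SG). Applying \eqref{eq:subiss} to all initial
pieces of a solution gives $\bar w\le T_b(\bar w)$ with
$b=\max\{\beta_0(\omega(x^0),0),\gamma_0(\|u\|)\}$. By Lemma~\ref{lem:mbi},
\begin{equation}\label{eq:gs}
\|\bar w\|\le\phi\big(\max\{\beta_0(\omega(x^0),0),\gamma_0(\|u\|)\}\big).
\end{equation}

Call a piece \emph{$(L,a)$-good} if, for each $i$, either the local time of subsystem $i$ on
the piece is at least $L$, or $\omega_i(x_i)\le a$ at some point of the piece. The next lemma
adapts the argument with nested boxes that is used for asynchronous iterations \cite{Ber83}.

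\begin{lemma}\label{lem:boxes}
Let $\beta_0(R,L)\le b$ and $\beta_0(a,0)\le b$. Suppose that a solution satisfies
$\|\bar w\|\le R$ and $\gamma_0(\|u\|)\le b$, and contains $m$ successive $(L,a)$-good pieces.
Then $w(x(t,k))\le T_b^m(R\one)$.
\end{lemma}

\begin{proof}
We show by induction that $w(x)\le T_b^l(R\one)$ from the end of the $l$th piece on. For $l=0$
this is the assumption $\|\bar w\|\le R$. Suppose it holds for $l$. Fix $i$ and a time $\tau$
at or after the end of piece $l+1$. Apply \eqref{eq:subiss} to the part of the solution that
ends at $\tau$ and starts at the beginning of piece $l+1$ or, if the local time on that piece is
less than $L$, at a point of it where $\omega_i(x_i)\le a$. The first and third terms in
\eqref{eq:subiss} are at most $b$, and the second is at most $\Gamma_i(T_b^l(R\one))$.
\end{proof}

The sufficiency parts of both theorems rest on the following consequence.

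\begin{lemma}\label{lem:core}
Let $\gamma_*\in\Ki$ with $\gamma_*\ge\gamma_0$, and put $\gamma=\phi\circ(2\gamma_*)$. For all
$r,\eps>0$ there are integers $m,L\ge1$ and numbers $R,b_0>0$ with the following property. If a
solution satisfies
\begin{equation}\label{eq:bad}
\omega(x^0)\le r,\qquad \omega(x(t,k))>\max\{\eps,\gamma(\|u\|)\},
\end{equation}
then $\|\bar w\|\le R$ and $\|u\|\le R$, and the solution does not contain $m$ successive
$(L,a)$-good pieces for any $a$ with $\beta_0(a,0)\le\max\{b_0,\gamma_*(\|u\|)\}$. Moreover, every
solution with $\omega(x(t,k))>\gamma(\|u\|)$ satisfies
$\omega(x(t,k))\le\phi(\beta_0(\omega(x^0),0))$.
\end{lemma}

\begin{proof}
If $\omega(x(t,k))>\gamma(\|u\|)$, then \eqref{eq:gs} forces
$2\gamma_*(\|u\|)<\beta_0(\omega(x^0),0)$, and the maximum in \eqref{eq:gs} is its first term.
This proves the last claim. It also gives the bounds on $\bar w$ and $u$ with
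$R=\max\{\phi(\beta_0(r,0)),\gamma_0^{-1}(\beta_0(r,0))\}$.

Put $b_0=\phi^{-1}(\eps)$ and choose $L$ with $\beta_0(R,L)\le b_0$. For a solution with
\eqref{eq:bad}, let $b$ be the least of the numbers $b_0,2b_0,4b_0,\dots$ that is at least
$\gamma_*(\|u\|)$. Then $b\le\max\{b_0,2\gamma_*(\|u\|)\}$, and hence $\phi(b)<\omega(x(t,k))$.
Also $b\le\max\{b_0,\beta_0(r,0)\}$, so only finitely many values of $b$ occur. For each of them
(SG) provides $m(b)$ with $\|T_b^{m(b)}(R\one)\|\le\phi(b)$. By Lemma~\ref{lem:boxes} the solution
cannot contain $m(b)$ successive good pieces. Take for $m$ an upper bound of the finitely many
$m(b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rounds}}

Use Lemma~\ref{lem:core} with $\gamma_*=\gamma_0$. A piece that flows for time $L$, or that contains
$L$ disjoint rounds, is $(L,0)$-good. So \eqref{eq:bad} implies $t<mL$ and $\nu<mL$. Now
\eqref{eq:rounds} follows from Lemma~\ref{lem:KL}, applied to the triples
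$(\omega(x^0),t+\nu,\omega(x(t,k)))$ of all solutions with $\omega(x(t,k))>\gamma(\|u\|)$.

For the converse take $\chi_i=U=\R$, $\omega_i=|x_i|$, $C_i=\emptyset$ and
$g_i(x,u)=\max\{\Gamma_i(w(x)),|u|\}$. Let $D_i=D_I=\chi\times U$ and let all other $D_J$ be empty.
Then \eqref{eq:subiss} holds with $\beta_0(r,s)=re^{-s}$ and $\gamma_0=\id$. For $x^0=r\one$ and
$u\equiv b$ we have $x(0,k)=T_b^k(r\one)$. Hence \eqref{eq:rounds} would imply (SG) with
$\phi=\gamma$.\qed

\subsection{Proof of Theorem~\ref{thm:hybrid}}

If the network is ISS, then \eqref{eq:iss} gives (F) and (F$_0$) with $\eta=\gamma$.

(a) Assume (F), and use Lemma~\ref{lem:core} with $\gamma_*=\max\{\gamma_0,\beta_0(\eta(\cdot),0)\}$.
Choose $a_0>0$ with $\beta_0(a_0,0)\le b_0$, and let $K$ be given by (F) for the pair $(R,a_0)$.
Consider a solution with \eqref{eq:bad} and put $a=\max\{a_0,\eta(\|u\|)\}$. Then
$\beta_0(a,0)\le\max\{b_0,\gamma_*(\|u\|)\}$.

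We claim that every piece with $K(K+1)L$ jumps is $(L,a)$-good. Suppose the local time of subsystem
$i$ on it is less than $L$. Cut the piece into $(K+1)L$ parts with $K$ jumps each. Fewer than $L$ parts
contain a jump of subsystem $i$, and fewer than $KL$ parts flow for longer than $1/K$. So some part does
neither, and by (F) we have $\omega_i(x_i)\le a$ at its end. This proves the claim.

Thus \eqref{eq:bad} implies $k<mK(K+1)L$, and $t<mL$ as before. Lemma~\ref{lem:KL}, now with $c=t+k$,
gives \eqref{eq:iss}.

(b) We show that (F$_0$) with $\eta$ implies (F) with $2\eta$. The argument is the usual passage to a
purely discrete limit; compare \cite{SGT07}. Suppose (F) fails for $2\eta$ and some $r,a>0$. Then for
every $K$ there are a solution $(x_{(K)},u_{(K)})$, with $K$ jumps and flow time at most $1/K$, and a
subsystem $i$ that does not jump and ends with
\[
\omega_i>\max\{a,2\eta(\|u_{(K)}\|)\}.
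\]
The initial sizes and the inputs are bounded by $r$. Passing to a subsequence, we may assume that $i$ is
fixed and that $\|u_{(K)}\|\to b$. By \eqref{eq:gs} and regularity, all these solutions stay in one
compact subset of $\chi$. Hence their speeds are bounded almost everywhere by one constant $M$.

By a diagonal argument we may also assume, for each $l\in\N$, that the state and the input just before
jump number $l+1$ converge to some $(x^l,u^l)$, and that the label of this jump is eventually a fixed set
$J_l$, which does not contain $i$. The rule is closed, so $(x^l,u^l)\in D_{J_l}$. The flows move the state
by at most $M/K$ in total, and $g_{J_l}$ is continuous, so $x^{l+1}=g_{J_l}(x^l,u^l)$. For the same reason
the $i$th component of the final state of $x_{(K)}$ converges to $x_i^0$. Since $|u^l|\le b$ for all $l$,
\[
\omega_i(x_i^0)\ge\max\{a,2\eta(b)\}>\eta(b)\ge\eta(\sup_l|u^l|).
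\]
This contradicts (F$_0$).\qed

\section{Proofs of Propositions~\ref{prop:path} and~\ref{prop:grid}}\label{app:path}

\subsection{Proof of Proposition~\ref{prop:path}}

Paths are obtained in \cite{DRW10,Kaw25} by interpolating along orbits that start at points of decay. We
also interpolate along orbits, but start them at multiples of $\one$ and enforce monotonicity by an infimum.

Assume (SG). For $j\in\Z$ put $b_j=\phi^{-1}(2^{j-1})$ and choose $m_j$ with
$\|T_{b_j}^{m_j}(2^{j+1}\one)\|\le2^{j-1}$. Necessarily $m_j\ge1$. By continuity of $\Gamma$ there is
$\delta_j>0$ such that the operator $S_j=T_{b_j}+\delta_j\one$ satisfies
$S_j^{m_j}(2^{j+1}\one)\le2^j\one$. Form the block
\[
S_j(2^{j+1}\one),\ \dots,\ S_j^{m_j-1}(2^{j+1}\one),\ 2^j\one,
\]
and write the blocks one after another in order of decreasing $j$. Number the resulting two-sided sequence
$(p^l)_{l\in\Z}$ so that $l$ decreases along it, and let $j(l)$ be the index of the block containing $p^l$.
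Then $j(l)$ is nondecreasing, $j(l)\to\pm\infty$ as $l\to\pm\infty$, and
\[
p^l\ge T_{b_{j(l)}}(p^{l+1})+\delta_{j(l)}\one .
\]
For $n\in\Z$ define, componentwise,
\[
z^n=\inf_{l\ge n/2}q^{l,n},\qquad q^{l,n}=p^l-\delta_{j(l)}(1-2^{n-2l})\one .
\]
For $l\ge n/2$ we have
\begin{equation}\label{eq:q}
\Gamma(p^{l+1})\vee b_{j(l)}\one\ \le\ q^{l,n}\ \le\ p^l .
\end{equation}
This has three consequences.

First, $z^{n+2}\le p^{l+1}$ for every $l\ge n/2$. So $\Gamma(z^{n+2})\le q^{l,n}$ for all these $l$, that
is, $\Gamma(z^{n+2})\le z^n$.

Second, $b_{j(l)}\to\infty$ as $l\to\infty$, so in the infimum defining $z^{n+1}$ one finite set of indices
$l$ suffices for all components. As $q^{l,n+1}-q^{l,n}=\delta_{j(l)}2^{n-2l}\one$, we get
$z^{n+1}-z^n\ge e_n\one$ for some $e_n>0$.

Third, $z^n\ge b_{j(\lceil n/2\rceil)}\one$, and this lower bound is positive and tends to $\infty$ with
$n$. Also $z^n\le2^j\one$ whenever $p^l=2^j\one$ and $n\le2l$. So $\|z^n\|\to0$ as $n\to-\infty$.

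Put $\sigma(0)=0$ and $\sigma(2^n)=z^n$, and interpolate linearly. The last two properties give (P2), and
also (P1) with $\lo=\inf_i\sigma_i$ and $\hi=\sup_i\sigma_i$. For $r\in[2^{n+1},2^{n+2}]$ we have
\[
\Gamma(\sigma(r))\le\Gamma(z^{n+2})\le z^n\le\sigma(r/2).
\]
This is \eqref{eq:path} for $r>0$, and the case $r=0$ follows by monotonicity.

For the converse it suffices to have a path with the following weaker property: for all $0<r_0<r_1$ there
is $h>0$ with
\begin{equation}\label{eq:weakpath}
\Gamma(\sigma(r))\le\sigma(\max\{r-h,r_0\})\qquad\text{for }r\in[r_0,r_1].
\end{equation}
Indeed, given $r,b>0$, take $r_0=\lo^{-1}(b)$ and $r_1>r_0$ with $r\one\le\sigma(r_1)$. Since
$b\one\le\sigma(r_0)$, \eqref{eq:weakpath} also holds for $T_b$. Hence $T_b^m(r\one)\le\sigma(r_0)$ for
large $m$, which is (SG) with $\phi=\hi\circ\lo^{-1}$. Clearly \eqref{eq:path} implies \eqref{eq:weakpath}.

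If $(\id+\rho)\circ\Gamma$ satisfies (SG), the first part applied to this operator gives a path of strict
decay. Conversely, let $\sigma$ be a path of strict decay with margin $\rho$, and put
$\Gamma'=(\id+\rho/2)\circ\Gamma$. Then $\Gamma'_i(\sigma(r))\le\kappa(\sigma_i(r))$, where
$\kappa=(\id+\rho/2)\circ(\id+\rho)^{-1}$ is continuous and below the identity on $(0,\infty)$. By (P1), the
gap $\sigma_i(r)-\kappa(\sigma_i(r))$ is at least some $e>0$ for all $i$ and all $r\in[r_0,r_1]$. By (P2),
$\Gamma'$ satisfies \eqref{eq:weakpath} with $h=e/c_2$. So $\Gamma'$ satisfies (SG).\qed

\subsection{Proof of Proposition~\ref{prop:grid}}

Let $\theta$ be $0$ on $[0,\frac34]$, equal to $1$ on $[1,\infty)$, and linear in between. Put
$h(y)=\frac{y}{36}+\frac12\theta(y)$. On $I=\N\times\N$ define $\Gamma_{(p,q)}=0$ if $pq=0$, and otherwise
\[
\Gamma_{(p,q)}(s)=2^qh(2^{-q}s_{p-1,q})+2^qh(2^{1-q}s_{p,q-1}).
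\]
All slopes of these gains lie in $[\frac1{36},5]$.

Call an entry $s_{p,q}$ \emph{active} if $s_{p,q}>\frac34\,2^q$. If $n$ of the two entries $s_{p-1,q}$ and
$s_{p,q-1}$ are active, then
\begin{equation}\label{eq:grid}
\widetilde\Gamma_{(p,q)}(s)\le\tfrac3{32}\|s\|+\tfrac9{16}\,2^qn .
\end{equation}
Let $\mathcal B=(0,\frac34]\cup\{\frac32\,2^M:M\in\N\}$. For each $c>0$ this set meets $[c,2c)$. We claim that
\begin{equation}\label{eq:ball}
\widetilde\Gamma(B\one)\le\tfrac78B\one\qquad\text{for }B\in\mathcal B .
\end{equation}
For $B\le\frac34$ no entry of $B\one$ is active. For $B=\frac32\,2^M$ the entries with $q>M$ are inactive, so
$n\le1$ for $q=M+1$ and $n=0$ for $q>M+1$. In all cases the last term in \eqref{eq:grid} is at most
$\frac34B$, and \eqref{eq:ball} follows.

(a) Let $s\le\widetilde\Gamma(s)+b\one$, and pick $B\in\mathcal B$ with $8b\le B<16b$. The value
$\widetilde\Gamma_{(p,q)}(s)$ depends only on entries with a smaller sum of indices. So \eqref{eq:ball} and
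induction on $p+q$ give $s_{p,q}\le\frac78B+b\le B$.

(b) By \eqref{eq:ball}, $\|\widetilde\Gamma^k(s)\|\le2\|s\|$ for all $k$. By monotonicity it remains to show
that $s^k=\widetilde\Gamma^k(B\one)$ tends to $0$ in norm for $B=\frac32\,2^M$. Let
\[
a_q=\limsup_{k\to\infty}\ \sup_p\,2^{-q}s^k_{p,q}.
\]
Then $a_0=0$. If $a_{q-1}=0$, then $a_q\le\frac98h(a_q)$. Since $\frac98h(y)<y$ for $y>0$, this gives
$a_q=0$. So from some time on no entry with $q\le M$ is active, while entries with $q>M$ are never active.
From then on \eqref{eq:grid} gives $\|s^{k+1}\|\le\frac3{32}\|s^k\|$.

Finally fix $M\in\N$. Let $y^k_{p,q}=2^q$ if $q\le M$ and $p\ge k$, and $y^k_{p,q}=0$ otherwise. Then
$y^{k+1}\le T_1(y^k)$: for $q=0$ this is due to the term $\one$ in $T_1$, and for $1\le q\le M$ it follows
from $h(1)\ge\frac12$. As $y^0\le2^M\one$, we get
\[
\|T_1^k(2^M\one)\|\ge\|y^k\|=2^M\qquad\text{for all }k.
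\]
Since $M$ is arbitrary, (SG) fails for $\Gamma$, and hence for every enlargement of $\Gamma$. By
Proposition~\ref{prop:path} there is no path of strict decay. The decreasing sequences $(y^k)$ satisfy
$y^{k+1}\le\Gamma(y^k)+\one$ and have arbitrarily large constant norm, so they also violate the monotone
limit property.\qed

\end{document}
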